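\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bfk}{{\mathbf k}}
\newcommand{\bfv}{{\mathbf v}}
\newcommand{\pt}{{\mathsf p}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Ramanujan congruences for Chern numbers]{Adler--Moser polynomials and Ramanujan congruences for the Chern numbers of Hilbert schemes}
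\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we express the universal genus of the Hilbert schemes of points of a K3 surface, reduced modulo a prime, through Adler--Moser polynomials. We deduce that Ramanujan's partition congruences modulo $5$ and $7$ hold for all Chern numbers of Hilbert schemes, while the congruence modulo $11$ does not. We also find all congruences of this kind for the Hilbert schemes of a K3 surface.
\end{abstract}
\maketitle

\section{Introduction}

Given a smooth projective complex surface $S$, G\"ottsche's formula (\cite{Gottsche}) describes the Euler characteristics of the Hilbert schemes $S^{[n]}$ of $n$ points on $S$ as the coefficients of an infinite product:
\begin{equation}\label{eqGottsche}
\sum_{n\geq 0}q^n\int_{S^{[n]}}c_{2n}=\prod_{j\geq 1}(1-q^j)^{-c_2(S)}.
\end{equation}
If $\ell$ is a prime and $c_2(S)\equiv 1 \pmod \ell$, then modulo $\ell$ this product is the generating function of the partition numbers $p(n)$, multiplied by an invertible series in $q^\ell$. Hence the congruences
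\[
p(5n+4)\equiv 0\ (\mathrm{mod}\ 5),\qquad p(7n+5)\equiv 0\ (\mathrm{mod}\ 7),\qquad p(11n+6)\equiv 0\ (\mathrm{mod}\ 11)
\]
of Ramanujan (\cite{Ramanujan}) can be read as divisibility properties of the top Chern number of $S^{[n]}$. By a theorem of Ahlgren--Boylan (\cite{AB}), they are the only congruences of the form $p(\ell n+r)\equiv 0\pmod \ell$.

The top Chern number is only one of the Chern numbers of $S^{[n]}$, all of which, by the work of Ellingsrud--G\"ottsche--Lehn (\cite{EGL}), are polynomials in $c_1^2(S)$ and $c_2(S)$. Following Buchstaber--Veselov (\cite{BV}), we write $d(M)$ for the greatest common divisor of the Chern numbers of a smooth projective variety $M$. For a prime $\ell$ and $0\leq r<\ell$, we say that $S$ \emph{satisfies the congruence} $(\ell,r)$ if $\ell$ divides $d(S^{[n]})$ for every $n\geq 0$ with $n\equiv r\pmod \ell$.

Our aim is to decide which of Ramanujan's congruences come from a congruence in this stronger sense, and therefore from a property of the cobordism class. The answer separates $5$ and $7$ from $11$.

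\vspace{0.3cm}

\noindent{\bf Theorem A} ({\it cf.} Theorem \ref{thmA}).
Let $\ell$ be a prime and let $S$ be a surface with $c_1^2(S)\equiv 0$ and $c_2(S)\equiv 1$ modulo $\ell$. Then $S$ satisfies the congruence $(\ell,r)$ if and only if
\[
(\ell,r)=(5,4)\quad\text{or}\quad(\ell,r)=(7,5).
\]

\vspace{0.2cm}

Such surfaces are easy to find. For $\ell=5$ one can blow up four points on the product of $\PP^1$ with a curve of genus $3$, and for $\ell=7$ three points on its product with a curve of genus $5$. The same method answers the corresponding question for hyperk\"ahler manifolds of $K3^{[n]}$-type.

\vspace{0.3cm}

\noindent{\bf Theorem B} ({\it cf.} Theorem \ref{thmB}).
A K3 surface $S$ satisfies the congruence $(\ell,r)$ if and only if $(\ell,r)$ is one of
\[
(2,1),\quad (3,1),\quad (3,2),\quad (5,3),\quad (5,4).
\]
Moreover, $24$ divides $n\cdot d(S^{[n]})$ for every $n$.

\vspace{0.2cm}

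For instance, the numbers $c_2^3$, $c_2c_4$ and $c_6$ of $K3^{[3]}$ are $36800$, $14720$ and $3200$. Note that the cobordism class of this variety is not itself divisible by $5$, since its Todd genus is $4$.

Let us place these statements among the known results. The problem of computing $d(M)$, and of finding the irreducible varieties with $d(M)>1$, is raised in \cite[Section 4]{BV} in connection with the Milnor--Hirzebruch problem. For Hilbert schemes, the Chern numbers can be computed for each fixed $n$ by localisation (\cite{EGL}), and the generalised Kummer varieties were treated by Nieper-Wi{\ss}kirchen (\cite{NW}). Explicit formulas valid for all $n$ concern particular invariants, such as the $\chi_y$-genus (see \cite{EGL}) and the Milnor genus of $K3^{[n]}$, found by Oberdieck--Song--Voisin (\cite{OSV}). For the Euler characteristic, the last assertion of Theorem B is a special case of a theorem of Salamon (\cite{Salamon}). Congruences for the right hand side of (\ref{eqGottsche}) were studied by Kiming--Olsson (\cite{KO}), while Gillman--Gonzalez--Ono--Rolen--Schoenbauer (\cite{GGORS}) carried the asymptotic theory of partitions over to the Hodge numbers of $S^{[n]}$. We do not determine the exact value of $d(S^{[n]})$, and we do not treat Ramanujan's congruences modulo prime powers.

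The difficulty is that there is no analogue of (\ref{eqGottsche}) for the series $H$ which records all Chern numbers of all $K3^{[n]}$. We replace it with two differential equations. They are obtained by combining Markman's monodromy operators (\cite{Markman}) with the induction of \cite{EGL}, in which one pushes forward along the projectivisation of the universal ideal sheaf by means of its Segre classes. The first equation is linear and contains a spectral parameter. Since the coefficients of one of its solutions are characteristic numbers, they have small denominators, and this determines the spectrum of the $\ell$-curvature. As a consequence, modulo $\ell$ the equation can be solved by Darboux transformations. This brings in the polynomials of Burchnall--Chaundy (\cite{BC}) and Adler--Moser (\cite{AM}),
\[
\theta_0=1,\quad \theta_1=x,\quad \theta_2=x^3+\alpha,\quad \theta_3=x^6+5\alpha x^3+\beta x-5\alpha^2,\quad\dots,
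\]
which describe the rational solutions of the Korteweg--de Vries equation.

\vspace{0.3cm}

\noindent{\bf Theorem C} ({\it cf.} Theorem \ref{thmAM}).
Let $\ell=2m+1\geq 5$ be a prime. Modulo $\ell$ one has
\[
q^{-1}H=c\cdot\theta_{m-1}^{-10}\,\theta_m^{-14},
\]
where $x$ is a suitable Laurent series in $q^{1/2}$, while $c$ and the parameters $\alpha,\beta,\dots$ are Laurent series in $q^{\ell/2}$.

\vspace{0.2cm}

The special role of $5$ and $7$ is visible in the exponents: for exactly these primes one of the two factors is an $\ell$-th power.

\vspace{0.1cm}
\textit{Notations and conventions:}
All surfaces are smooth and projective over $\CC$, and the degree of a cohomology class is its complex degree. We write $D=q\,\frac{d}{dq}$. The scheme $S^{[0]}$ is a point, so that $d(S^{[0]})=1$.

\section{Preliminaries on Hilbert schemes of points}\label{secPrelim}

Let $\bA=\ZZ[a_1,a_2,\dots]$ and let $\phi$ be the multiplicative class with characteristic series $1+a_1z+a_2z^2+\cdots$. The coefficients of $\int_M\phi(T_M)\in\bA$ are the monomial Chern numbers of $M$, hence an integer divides $d(M)$ if and only if it divides this element. For a surface $S$ we denote by $T$ the tangent bundle of $S^{[n]}$ and set
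\[
H_S:=\sum_{n\geq 0}q^n\int_{S^{[n]}}\phi(T)\ \in\ 1+q\bA[[q]].
\]
When $S$ is a K3 surface we simply write $H$.

\begin{thm}[{\cite[Theorem 0.1 and Corollary 0.2]{EGL}}]\label{thmEGL}
The series $\log H_S$ is a linear function of $c_1^2(S)$ and $c_2(S)$.
\end{thm}

\begin{cor}\label{corPower}
Let $\ell\geq5$ be a prime and $k$ an integer. If $c_1^2(S)\equiv 0$ and $c_2(S)\equiv 24k$ modulo $\ell$, then modulo $\ell$ the quotient $H_S/H^k$ is a series in $q^\ell$ with constant term $1$.
\end{cor}
\begin{proof}
We have $H_S=H^{a}H_{\PP^2}^{b}$ with $b=c_1^2/9$ and $a=(c_2-3b)/24$. Both $a-k$ and $b$ lie in $\ell\ZZ_{(\ell)}$, so the quotient is the $\ell$-th power of a series with $\ell$-integral coefficients.
\end{proof}

Let $\calZ\subset S^{[n]}\times S$ be the universal subscheme, $\calI$ its ideal sheaf and $\pi$ the projection to $S^{[n]}$. For a class $\gamma$ in the even cohomology of $S$ we consider the descendents
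\[
\tau_k(\gamma):=\pi_*\big(\ch_k(\calO_\calZ)\cdot\gamma\big).
\]
They vanish for $k<2$, and $\tau_2(1)=n$. If $\sigma$ is a cohomology class given on each $S^{[n]}$, we put
\[
\la\sigma\ra:=\frac{1}{H_S}\sum_{n\geq 0}q^n\int_{S^{[n]}}\phi(T)\,\sigma .
\]
The cumulant $\la\sigma_1;\dots;\sigma_r\ra$ is the coefficient of $s_1\cdots s_r$ in $\log\la\exp\sum_is_i\sigma_i\ra$. Thus $\la\sigma_1\cdots\sigma_r\ra$ is the sum, over all set partitions of $\{1,\dots,r\}$, of the products of the cumulants of the blocks. The next lemma is a standard variant of \cite[Theorem 4.2]{EGL}.

\begin{lem}\label{lemCumulant}
There exist series $G(k_1,\dots,k_r)$ and $G^\circ(k_1,\dots,k_r)$, symmetric in the indices, such that on a K3 surface
\[
\la\tau_{k_1}(\gamma_1);\dots;\tau_{k_r}(\gamma_r)\ra=G(k_1,\dots,k_r)\int_S\gamma_1\cdots\gamma_r+G^\circ(k_1,\dots,k_r)\int_Sc_2\,\gamma_1\cdots\gamma_r .
\]
Moreover $G(2,k_1,\dots,k_r)=DG(k_1,\dots,k_r)$ for $r\geq1$.
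\end{lem}
\begin{proof}
Let $S$ be any surface, possibly disconnected. We write $\int\phi(T)\prod_i\tau_{k_i}(\gamma_i)$ as an integral over $S^{[n]}\times S^r$ and apply \cite[Proposition 3.1]{EGL} $n$ times. Each step is a pullback to $\PP(\calI)$ followed by a pushforward, so it is linear over the classes pulled back from $S^r$. The outcome is a universal polynomial in the numbers $\int_Sc\prod_{i\in I}\gamma_i$, where $c$ is a Chern monomial of $S$ and $I\subset\{1,\dots,r\}$. The same then holds for each coefficient of the cumulant.

On a disjoint union $\phi(T)$ is multiplicative and the descendents are additive, so the cumulants are additive. By taking $N$ copies of $(S,\gamma_1,\dots,\gamma_r)$ and letting $N$ vary, we see that only the linear part of the polynomial contributes. By multilinearity in the $\gamma_i$, only $I=\{1,\dots,r\}$ occurs, which proves the first claim. The second follows from $\tau_2(1)=n$.
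\end{proof}

Let now $S$ be a K3 surface and $\pt\in H^4(S)$ the class of a point. We endow $H^*(S,\CC)$ with the Mukai pairing $(w,w')=-\int_Sw^\vee w'$, where $w^\vee$ is obtained by changing the sign of the component in $H^2$. Set $\bfv=1+(1-n)\pt$ and
\[
\mathsf U(w):=\pi_*\big(\ch(\calI)\sqrt{\td_S}\cdot w^\vee\big),\qquad \mathsf B(w):=\mathsf U(w)\exp\Big(\frac{\mathsf U_1(\bfv)}{2n-2}\Big),
\]
where the subscript selects the component of the given degree, and $n\geq2$ in the second formula. We use Markman's theorem in the form stated by Oberdieck.

\begin{thm}[{\cite{Markman}, \cite[Theorem 2.4 and Corollary 2.8]{Oberdieck}}]\label{thmMarkman}
For $n\geq 2$, the group of isometries of $H^*(S,\CC)$ fixing $\bfv$ acts algebraically on $H^*(S^{[n]},\CC)$ by graded ring automorphisms. This action preserves the integral and the Chern classes of $T$, and the map $\mathsf B$ is equivariant.
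\end{thm}

We conclude this section with the divisibility that accounts for the primes $2$ and $3$ in Theorem B. Its proof is the localisation argument familiar from instanton counting ({\it cf.} \cite{NY}).

\begin{prop}\label{prop24}
For every surface $S$, the greatest common divisor of $c_1^2(S)$ and $c_2(S)$ divides $n\cdot d(S^{[n]})$.
\end{prop}
\begin{proof}
Let $Z(t_1,t_2)$ be the equivariant analogue of $H_S$ for $\CC^2$ with torus weights $t_1,t_2$, defined by localisation. It is symmetric in $t_1,t_2$. If $S$ is toric, the equivariant series $H_S$ is the product of the series $Z(t_1^y,t_2^y)$, where $y$ runs over the fixed points and $t_1^y,t_2^y$ are the tangent weights. The integral equivariant class $\tau_2([y])$ restricts, at a fixed subscheme, to $t_1^yt_2^y$ times its length at $y$. Hence
\[
\la\tau_2([y])\ra=\rho(t_1^y,t_2^y),\qquad\text{where}\quad \rho:=t_1t_2\,D\log Z .
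\]
Since $t_1^y,t_2^y$ form a basis of the character lattice, $\rho$ belongs to $\bA[[t_1,t_2,q]]$. Its quadratic part is therefore $\rho_1(t_1+t_2)^2+\rho_2t_1t_2$ with $\rho_1,\rho_2\in\bA[[q]]$. By localisation on $S$, the non-equivariant limit of $\sum_y\rho(t_1^y,t_2^y)/t_1^yt_2^y$ is
\[
D\log H_S=c_1^2(S)\rho_1+c_2(S)\rho_2 .
\]
By Theorem \ref{thmEGL} this holds for all surfaces, and it remains to multiply by $H_S$.
\end{proof}

\section{Differential equations for the universal genus}\label{secODE}

In this section $S$ is a K3 surface. We first show that the descendents of a point satisfy a linear differential equation (Theorem \ref{thmWave}), and then we relate its potential to $H$ (Theorem \ref{thmODE}). These two equations, together with Lemma \ref{lemIntegral}, are the only geometric input of Section \ref{secAM}.

\subsection{Definition of $u(t)$}

Fix $\gamma,\bar\gamma\in H^2(S,\CC)$ with $\gamma^2=\bar\gamma^2=\pt$ and $\gamma\bar\gamma=0$. We denote by $P_j$, $A_j$, $\bar A_j$ and $C_j$ the components of degree $j$ of $\mathsf U(\pt)$, $\mathsf U(\gamma)$, $\mathsf U(\bar\gamma)$ and $\mathsf U(1)$. Since $\sqrt{\td_S}=1+\pt$, we have
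\[
P_j=\delta_{j,0}-\tau_j(\pt),\qquad A_j=\tau_{j+1}(\gamma),\qquad \bar A_j=\tau_{j+1}(\bar\gamma),\qquad C_j=P_j-\tau_{j+2}(1).
\]

\begin{defn}
We set
\[
u_j:=\la P_j\ra,\qquad u(t):=\sum_{j\geq0}u_jt^j,\qquad f:=D^2u_2,\qquad Y:=\frac{DH}{H}-1 .
\]
\end{defn}

We have $u_0=1$ and $u_j=-G(j)$ for $j\geq1$. The odd Chern classes of $S^{[n]}$ vanish rationally, so $\la\sigma\ra=0$ whenever $\sigma$ has odd degree. In particular $u(t)$ is even, and $G(a,b)=0$ if $a+b$ is odd. We will repeatedly use
\begin{equation}\label{eqRules}
\la(n-1)\sigma\ra=(D+Y)\la\sigma\ra,\qquad \la A_1A_j\ra=\la \bar A_1\bar A_j\ra=G(2,j+1)=-Du_{j+1}.
\end{equation}

\begin{lem}\label{lemIntegral}
The series $j!\,u_j$, $f$ and $Y$ belong to $\bA[[q]]$, and $f=-q+O(q^2)$.
\end{lem}
\begin{proof}
The class $P_j$ is the $j$-th Chern character of the restriction of $\calI$ to $S^{[n]}\times\{y\}$, for a point $y\in S$. Hence $j!\,P_j$ is integral. So is $P_2=-\pi_*([\calZ]\cdot\pt)$, which equals $-\pt$ for $n=1$.
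\end{proof}

\subsection{The linear equation}

\begin{lem}\label{lemDerivation}
For each $n\geq0$ there is a derivation $\calD$ of $H^*(S^{[n]},\CC)$ such that
\begin{equation}\label{eqDerivation}
\calD A_j=C_j+(n-1)P_j-A_1A_{j-1},\qquad \calD \bar A_j=-A_1\bar A_{j-1}\qquad(j\geq1)
\end{equation}
and $\int\phi(T)\,\calD\sigma=0$ for all $\sigma$.
\end{lem}
\begin{proof}
Let $n\geq2$. The endomorphism $\xi$ of $H^*(S,\CC)$ given by
\[
\xi(\pt)=\gamma,\qquad \xi(1)=(n-1)\gamma,\qquad \xi(w)=(\gamma,w)\big(1+(n-1)\pt\big)\quad\text{for } w\in H^2(S,\CC)
\]
is skew for the Mukai pairing and kills $\bfv$. By Theorem \ref{thmMarkman} it induces a derivation $\calD$ which has the last property and satisfies $\calD\mathsf B(w)=\mathsf B(\xi w)$. Since $P_0=1$ and $P_1=0$, the exponent in the definition of $\mathsf B$ equals $\mathsf B_1(\pt)$, and $\calD$ maps it to $\mathsf B_1(\gamma)=A_1$. Therefore
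\[
\calD\mathsf U(w)=\mathsf U(\xi w)-A_1\mathsf U(w),
\]
which for $w=\gamma,\bar\gamma$ is (\ref{eqDerivation}).

For $n\leq1$ the right hand sides of (\ref{eqDerivation}) vanish, so we can take $\calD=0$. This is clear for $n=0$. For $n=1$, Riemann--Roch for the diagonal gives $\tau_3(1)=0$ and $\tau_4(1)=-2\pt$, so that $C_1=0$ and $C_2=\pt=A_1^2$, while $A_1\bar A_1=0$.
\end{proof}

\begin{thm}\label{thmWave}
We have
\begin{equation}\label{eqWave}
D^2u(t)=t^2f\,u(t).
\end{equation}
Furthermore, for $k\geq 0$ and $a,b\geq2$,
\begin{align}
\la C_k\ra&=-(2D+Y)u_k,\label{eqC}\\
DG(a,b)&=-f\,u_{a-2}u_{b-2}-Du_{a-1}\,Du_{b-1}.\label{eqG}
\end{align}
\end{thm}
\begin{proof}
For $k\geq1$, equation (\ref{eqC}) is the relation $\la\calD A_k\ra=0$, rewritten by means of (\ref{eqRules}). For $k=0$ it follows from $C_0=1-n$.

Next, for $k,j\geq1$ we have $\calD \bar A_1=0$ and hence
\[
0=\la\calD(A_k\bar A_1\bar A_j)\ra=\big\la\big(C_k+(n-1)P_k-A_1A_{k-1}\big)\bar A_1\bar A_j\big\ra-\la A_1A_k\bar A_1\bar A_{j-1}\ra .
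\]
We expand into cumulants. By Lemma \ref{lemCumulant}, a block contributes only if the product of its classes on $S$ is $1$ or $\pt$. With $N=\la\bar A_1\bar A_j\ra=-Du_{j+1}$, this gives
\begin{align*}
\la C_k\bar A_1\bar A_j\ra&=\la C_k\ra N-DG(k+2,j+1),\\
\la(n-1)P_k\bar A_1\bar A_j\ra&=(D+Y)(u_kN)=\la(n-1)P_k\ra N+u_kDN,\\
\la A_1A_{k-1}\bar A_1\bar A_j\ra&=\la A_1A_{k-1}\ra N,\\
\la A_1A_k\bar A_1\bar A_{j-1}\ra&=Du_{k+1}\,Du_j .
\end{align*}
The multiples of $N$ add up to $\la\calD A_k\ra N=0$, and we are left with
\begin{equation}\label{eqG0}
DG(k+2,j+1)=-u_kD^2u_{j+1}-Du_{k+1}\,Du_j .
\end{equation}
By (\ref{eqRules}) this also holds for $k=0$. For $j=1$ it reads $D^2u_{k+2}=fu_k$, which is (\ref{eqWave}). Substituting this into (\ref{eqG0}) yields (\ref{eqG}).
\end{proof}

An equation of the shape (\ref{eqWave}), for a particular potential built from a theta function, appears in the work of van Ittersum--Oberdieck--Pixton on the Gromov--Witten theory of K3 surfaces (\cite{IOP}).

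\subsection{The equation for $H$}

Over $\QQ$ we can write $\phi=\exp\big(\sum_{k\geq1}\varepsilon_k\ch_k\big)$, where $\bA\otimes\QQ=\QQ[\varepsilon_1,\varepsilon_2,\dots]$. Let $\ch(t)=\sum_{k\geq0}\ch_k(T)t^k$ and consider the derivation
\[
\delta:=2D+\sum_{k\geq1}t^k\frac{\partial}{\partial\varepsilon_k}.
\]
It commutes with $D$. Since $\ch_0(T)=2n$, it satisfies $\delta\log H=\la\ch(t)\ra$ and $\delta\la\sigma\ra=\la\ch(t);\sigma\ra$.

\begin{lem}\label{lemFlow}
With $R:=u(t)^2$ we have $\delta u_2=t^{-2}DR$ and
\[
\delta f=2R\,Df+4f\,DR,\qquad \delta Y=2D(YR)-10D^2R+48t^2fR .
\]
\end{lem}
\begin{proof}
By \cite[Proposition 2.2]{EGL} one has $T=2-\pi_!(\calI^\vee\cdot\calI)$ in $K$-theory. Write $P(t)=\sum_jP_jt^j$ and define $C(t)$ in the same way. Let $A^{(1)}(t),\dots,A^{(22)}(t)$ be the series $\sum_jA_jt^j$ attached to an orthonormal basis of $H^2(S,\CC)$. Riemann--Roch and the K\"unneth formula give
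\[
\ch(t)=2-P(-t)C(t)-P(t)C(-t)+\sum_{i=1}^{22}A^{(i)}(-t)A^{(i)}(t).
\]
Put $\Gamma=\sum_{a,b\geq2}(-1)^aG(a,b)t^{a+b-2}$. By Lemma \ref{lemCumulant} and (\ref{eqC}),
\[
\la P(\mp t)C(\pm t)\ra=-u\,(2D+Y)u+\Gamma,\qquad \la A^{(i)}(-t)A^{(i)}(t)\ra=-\Gamma,
\]
and so
\begin{equation}\label{eqLogH}
\delta\log H=2+2(D+Y)R-24\,\Gamma .
\end{equation}
In $\la\ch(t);P_2\ra$, the class $P_2$ can only share a block with a single class $\tau_{k+2}(1)$ coming from $C_k$. Thus
\[
\delta u_2=-2u\sum_{k\geq0}G(k+2,2)t^k=2t^{-2}u\,Du=t^{-2}DR .
\]
Finally, (\ref{eqWave}) and (\ref{eqG}) imply
\begin{equation}\label{eqR}
D^3R=t^2(2R\,Df+4f\,DR),\qquad D\Gamma=(Du)^2-t^2fR=\tfrac12D^2R-2t^2fR .
\end{equation}
It now suffices to apply $D^2$ to $\delta u_2$ and $D$ to (\ref{eqLogH}).
\end{proof}

\begin{thm}\label{thmODE}
In $\bA[[q]]$ we have
\begin{equation}\label{eqODE}
2f\,DY-Y\,Df=D^2f .
\end{equation}
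\end{thm}
\begin{proof}
In this proof a dot stands for $D$. Let $W_0=2f\dot Y-\dot fY$ and $W=W_0-\ddot f$. We compute $\delta W$ by Lemma \ref{lemFlow}. The terms containing $Y$ are
\[
2(2R\dot f+4\dot Rf)\dot Y+4fD^2(YR)-YD(2R\dot f+4\dot Rf)-2\dot fD(YR)=2R\,\dot W_0+8\dot R\,W_0 .
\]
The other terms are
\begin{multline*}
(2fD-\dot f)(-10\ddot R+48t^2fR)-D^2(2R\dot f+4\dot Rf)\\
=-24f\big(D^3R-t^2(2R\dot f+4\dot Rf)\big)-2R\,D^3f-8\dot R\ddot f,
\end{multline*}
and the bracket vanishes by (\ref{eqR}). Hence $\delta W=2R\,\dot W+8\dot R\,W$.

Let $J$ be the ideal generated by the $\varepsilon_k$. Modulo $J$ we have $\phi=1$, so for degree reasons $H=1$ and $u_2=-q$, and therefore $W\equiv0$. If the coefficients of $W$ lie in $J^N$ for some $N\geq1$, then by the formula for $\delta W$ so do all their partial derivatives. This forces them to lie in $J^{N+1}$. We conclude that $W=0$.
\end{proof}

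\begin{exm}
If $\phi$ is specialised to the total Chern class, then (\ref{eqGottsche}) gives $Y=-E_2$, where $E_2$ is the Eisenstein series of weight $2$. In this case $f=D^2E_2/24$, and (\ref{eqODE}) is the derivative of the Chazy equation $2D^3E_2=2E_2D^2E_2-3(DE_2)^2$.
\end{exm}

The following specialisation will be needed for the prime $11$.

\begin{cor}\label{corGauss}
For $\phi=\exp(\varepsilon\ch_2)$ and every $n\geq 0$, the coefficient of $q^n$ in $H^n$ is
\[
(2\varepsilon)^n\binom{2-14n}{n}.
\]
\end{cor}
\begin{proof}
By Lemma \ref{lemFlow} and (\ref{eqWave}), the series $u_2,u_4\in q\QQ[\varepsilon][[q]]$ satisfy
\[
\frac{\partial u_2}{\partial\varepsilon}=D(2u_4+u_2^2),\qquad D^2u_4=u_2D^2u_2,\qquad u_2|_{\varepsilon=0}=-q,
\]
and these conditions determine them. Define $z$ and $s=2\varepsilon z$ by $q=z\exp(2s+s^2/2)$, so that $D=(1+s)^{-2}z\frac{d}{dz}$. The solution is given by
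\[
u_2=-z\Big(1+\frac s2\Big),\qquad Du_2=-\frac{z}{1+s},\qquad f=-\frac{z}{(1+s)^4},\qquad Du_4=\frac{z^2}{2(1+s)},
\]
both sides of the first equation being equal to $z^2(3+s)/(1+s)$. Equation (\ref{eqODE}) has only one power series solution $Y$, since the homogeneous equation is solved by $\sqrt f$. Substitution shows that this solution is $Y=-(1+15s)/(1+s)^3$. It follows that $H/q=z^{-1}(1+s)^{-14}$. The required coefficient is the residue of
\[
(H/q)^n\,\frac{dq}{q}=z^{-n}(1+s)^{2-14n}\,\frac{dz}{z}.\qedhere
\]
\end{proof}

\section{Reduction modulo $\ell$ and Adler--Moser polynomials}\label{secAM}

Fix a prime $\ell=2m+1\geq5$ and an algebraically closed field $\bfk$ containing $\bA/\ell\bA$. We regard $H$, $f$ and $Y$ as elements of $K=\bfk((q^{1/2}))$. On this field $D^\ell=D$, and the kernel of $D$ is the subfield $K_0=\bfk((q^{\ell/2}))$, over which $K$ has degree $\ell$. We call the elements of $K_0$ \emph{constants}, and we write $h\sim h'$ if $h/h'$ is a nonzero constant. The operator $U=1-D^{\ell-1}$ is the projection onto $K_0$, and $D$ is invertible on $\ker U=DK$. Finally, we choose $g\in K$ with $g^2=f$ and we put $\lambda=t^2$.

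\subsection{The $\ell$-curvature}

\begin{lem}\label{lemTruncated}
There exists $y\in K[\lambda]$ such that $y\equiv1\pmod\lambda$ and $D^2y\equiv\lambda fy\pmod{\lambda^{m+2}}$.
\end{lem}
\begin{proof}
By Lemma \ref{lemIntegral}, the series $u_0,u_2,\dots,u_{\ell-1}$ and $\ell u_{\ell+1}$ are $\ell$-integral. The coefficient of $q^n$ in $fu_{\ell-1}=D^2u_{\ell+1}$ is $n^2$ times that in $u_{\ell+1}$, so it is divisible by $\ell$ whenever $n$ is. Thus in $K$ we have $U(fu_{\ell-1})=0$, and we can write $fu_{\ell-1}=D^2w$ with $w\in K$. By (\ref{eqWave}), the polynomial $y=\sum_{j=0}^mu_{2j}\lambda^j+w\lambda^{m+1}$ has the required properties.
\end{proof}

Consider the connection $\nabla(y,z)=(Dy-z,\,Dz-\lambda fy)$ on $K[\lambda]^2$ and its $\ell$-curvature $\Psi=\nabla^\ell-\nabla$. We recall three standard facts ({\it cf.} \cite{Katz}). The operator $\Psi$ is $K[\lambda]$-linear. Its trace is the $\ell$-curvature of the determinant connection, and so in our case it is zero. For a connection $D-\omega$ of rank one, Jacobson's formula shows that the $\ell$-curvature is $-\omega^\ell+U\omega$.

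By solving for the coefficients recursively, we find a unique series $\omega(t)=tg+\sum_{i\geq0}\omega_it^{-i}$ with $\omega_i\in K$ such that
\begin{equation}\label{eqRiccati}
D\omega+\omega^2=t^2f .
\end{equation}
Even and odd parts will always be taken with respect to $t$.

\begin{prop}\label{propCurvature}
We have $Ug=0$. Moreover, the odd part of $\omega$ equals $-(tg)^\ell/\Psi_{12}$, where the matrix entry $\Psi_{12}\in K[\lambda]$ has constant term $1$.
\end{prop}
\begin{proof}
By (\ref{eqRiccati}) we have $\nabla(1,\omega)=-\omega\cdot(1,\omega)$. Hence $(1,\omega(t))$ is an eigenvector of $\Psi$ with eigenvalue
\[
-\omega^\ell+U\omega=-t^\ell g^\ell+t\,Ug+(\text{terms of degree}\leq0\text{ in }t).
\]
The other eigenvector and eigenvalue are obtained by replacing $t$ with $-t$. Therefore
\[
\det\Psi=-t^{2\ell}g^{2\ell}+2t^{\ell+1}g^\ell\,Ug+(\text{terms of degree}\leq\ell\text{ in }t).
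\]
On the other hand, for $y$ as in Lemma \ref{lemTruncated}, the vector $(y,Dy)$ is killed by $\nabla$, and hence by $\Psi$, modulo $\lambda^{m+2}$. Since $y\equiv1\pmod\lambda$, the polynomial $\det\Psi$ is divisible by $\lambda^{m+2}=t^{\ell+3}$. It follows that $Ug=0$ and $\det\Psi=-(tg)^{2\ell}$.

As the trace vanishes, the eigenvalues are exactly $\mp(tg)^\ell$. The first row of $\Psi$ then gives $\Psi_{11}+\Psi_{12}\,\omega(\pm t)=\mp(tg)^\ell$, whence the formula for the odd part. Finally, at $\lambda=0$ we have $\nabla=D-N$ with $N(y,z)=(z,0)$. Since $N$ commutes with $D$ and $N^2=0$, we get $\Psi|_{\lambda=0}=N$.
\end{proof}

From now on we use the derivation $\partial=g^{-1}D$, which we also denote by a prime. Since $Ug=0$, there is $x\in K$ with $x'=1$. Then $K=K_0(x)$, and so $\partial^\ell=0$.

\subsection{Darboux transformations}

\begin{defn}
Let $V\in K$ and $i\geq0$. We say that $V$ is \emph{of type} $i$ if the equation
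\begin{equation}\label{eqRiccatiV}
\eta'+\eta^2=V+\lambda
\end{equation}
has a solution $\eta\in K((t^{-1}))$ whose odd part is $t^{2i+1}/b$, for a monic polynomial $b\in K[\lambda]$ of degree $i$. A \emph{Darboux step} from $V$ to $\widetilde V$ is an element $\psi\in K^\times$ such that $v=\psi'/\psi$ satisfies
\[
V=v^2+v',\qquad \widetilde V=v^2-v' .
\]
\end{defn}

\begin{lem}\label{lemDarboux}
Let $V$ be of type $i$, with polynomial $b$.
\begin{enumerate}
\item If $i=0$, then $V=0$.
\item If $b(0)=0$, then $V$ is of type $i-1$.
\item If $i\geq1$ and $b(0)\neq0$, then $\psi=b(0)^{m+1}$ is a Darboux step from $V$ to an element of type $i-1$.
\end{enumerate}
\end{lem}
\begin{proof}
The odd part of (\ref{eqRiccatiV}) says that the even part of $\eta$ is $b'/2b$. The even part of (\ref{eqRiccatiV}) then becomes
\begin{equation}\label{eqb}
2bb''-b'^2+4\lambda^{2i+1}=4(V+\lambda)b^2 .
\end{equation}
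This proves (1), and for (2) one replaces $b$ with $b/\lambda$.

In case (3) we have $v=b(0)'/2b(0)$, and setting $\lambda=0$ in (\ref{eqb}) gives $V=v^2+v'$. The difference $\zeta=\eta-v$ satisfies $\zeta'=\lambda-\zeta^2-2v\zeta$, and so $\lambda/\zeta$ satisfies the same equation with $-v$ in place of $v$. This means that $\tilde\eta=\lambda/\zeta-v$ solves (\ref{eqRiccatiV}) for $\widetilde V=v^2-v'$. The odd part of $\tilde\eta$ is $-t^{2i+3}/\tilde b$, where by (\ref{eqb})
\[
\tilde b=\frac{(b'-2vb)^2-4\lambda^{2i+1}}{4b}=\tfrac12b''-vb'+(v^2-V-\lambda)b .
\]
The second expression shows that $\tilde b$ is a polynomial with leading term $-\lambda^{i+1}$. The first shows that it is divisible by $\lambda^2$, because $\lambda$ divides $b'-2vb$ but not $b$. Thus $\widetilde V$ is of type $i-1$, with polynomial $-\tilde b/\lambda^2$.
\end{proof}

Now we obtain the main structural result.

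\begin{thm}\label{thmAM}
There exist $\theta_{-1}=\theta_0=1$ and $\theta_1,\dots,\theta_m\in K^\times$ which satisfy the Adler--Moser recursion
\begin{equation}\label{eqAM}
\theta_{i+1}'\theta_{i-1}-\theta_{i+1}\theta_{i-1}'=(2i+1)\theta_i^2\qquad(0\leq i<m)
\end{equation}
and are such that
\[
g\sim\theta_{m-1}^2\,\theta_m^{-2},\qquad q^{-1}H\sim\theta_{m-1}^{-10}\,\theta_m^{-14}.
\]
\end{thm}
\begin{proof}
Set $v=g'/2g$ and $V_m=v^2+v'$. By (\ref{eqRiccati}), the series $\eta=\omega/g+v$ solves (\ref{eqRiccatiV}) for $V_m$. By Proposition \ref{propCurvature} its odd part is $t^\ell/b$, with $b=-g^{1-\ell}\Psi_{12}$. Since $\eta$ has leading term $t$, the polynomial $b$ is monic of degree $m$. Hence $V_m$ is of type $m$, and $b(0)\sim g$. A repeated application of Lemma \ref{lemDarboux} produces a chain of at most $m$ Darboux steps from $V_m$ to $0$, the first of which has logarithmic derivative $v$.

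We claim that every chain of Darboux steps from $V_m$ to $0$ has length at least $m$. For $\psi\in K^\times$, the quotient $D\psi/\psi$ is a power series in $q^{1/2}$ with constant term $e\in\FF_\ell$. For $\psi=g$ this term is $1/2$. Hence, if $\psi$ is a step from $V$ to $\widetilde V$, the constant terms of $4fV+\frac14$ and $4f\widetilde V+\frac14$ are
\[
\big(2e-\tfrac12\big)^2\qquad\text{and}\qquad\big(2e+\tfrac12\big)^2 .
\]
So a step changes the square root of this term, taken up to sign, by $1$. For $V_m$ we have $e=1/4$ and the square root is $0$, while for $V=0$ it is $\pm\frac12=\mp m$. This proves the claim.

Our chain therefore consists of exactly $m$ steps $\psi_i$, going from $V_i$ to $V_{i-1}$ for $i=m,\dots,1$, with $V_0=0$. Define $\theta_i=\theta_{i-1}/\psi_i$. Since $V_i-V_{i-1}=2(\psi_i'/\psi_i)'$, we have
\begin{equation}\label{eqVtheta}
V_i=-2(\theta_i'/\theta_i)',
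\end{equation}
and moreover $g\sim\psi_m^2=\theta_{m-1}^2\theta_m^{-2}$. For $0\leq i<m$, both $\theta_{i+1}/\theta_i$ and $\theta_{i-1}/\theta_i$ solve $y''=V_iy$. Their Wronskian is a constant $c_i$, which is to say that the left hand side of (\ref{eqAM}) equals $c_i\theta_i^2$. If $c_i$ were zero, we would have $\theta_{i+1}\sim\theta_{i-1}$, and by (\ref{eqVtheta}) the chain could be shortened. Thus $c_i\neq0$, and we obtain (\ref{eqAM}) by rescaling $\theta_1,\dots,\theta_m$ in turn by constants.

It remains to find $H$. In terms of $\partial$, equation (\ref{eqODE}) reads
\[
(Y/g)'=\frac{g''}{g}+2\Big(\frac{g'}{g}\Big)^2=12v^2+2v'=5V_{m-1}+7V_m .
\]
Here $Y/g$ is the logarithmic $\partial$-derivative of $q^{-1}H$. By (\ref{eqVtheta}), the element $h=q^{-1}H\,\theta_{m-1}^{10}\theta_m^{14}$ therefore satisfies $h'=ch$ for a constant $c$. Then $0=\partial^\ell h=c^\ell h$, so that $c=0$ and $h$ is a constant.
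\end{proof}

\begin{exm}\label{exmTheta}
Since $\theta_1'=1$, we may take $x=\theta_1$. The next two instances of (\ref{eqAM}) are $\theta_2'=3x^2$ and, if $m\geq3$, $x\theta_3'-\theta_3=5\theta_2^2$. Their solutions in $K$ are
\[
\theta_2=x^3+\alpha,\qquad \theta_3=x^6+5\alpha x^3+\beta x-5\alpha^2\qquad(\alpha,\beta\in K_0).
\]
\end{exm}

\section{Ramanujan congruences}\label{secCong}

We begin with the existence of congruences, which requires no modular forms.

\begin{thm}\label{thmList}
Let $S$ be a surface with $c_1^2(S)\equiv0\pmod\ell$. Then $S$ satisfies the congruence $(\ell,r)$ in each of the following cases:
\[
\begin{array}{c|ccc|cc}
\ell&5&5&5&7&7\\ \hline
c_2(S)\bmod\ell&1&2&4&1&4\\ \hline
r&4&2,3,4&3,4&5&6
\end{array}
\]
\end{thm}
\begin{proof}
By Corollary \ref{corPower} we may replace $H_S$ with $H^k$, where $24k\equiv c_2(S)$. The five columns correspond to $k=4,3,1,5,6$. Note that the terms of $H^k$ with exponent $n\equiv r$ form the component of $(q^{-1}H)^k$ on which $D$ acts by $r-k$.

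Let $\ell=5$. By Theorem \ref{thmAM} we have $q^{-1}H\sim\theta_2$ and $D=\kappa x^2\theta_2^{-2}\partial$ for a constant $\kappa$. Since $x^5$ and $\theta_2^5$ are constants, the formulas
\[
D(\theta_2^{-2})=-6\kappa\,\theta_2^{-5}\cdot x^4,\qquad D(x^4)=4\kappa\,x^5\cdot\theta_2^{-2}
\]
show that $D^2$ multiplies $(q^{-1}H)^3\sim\theta_2^{-2}$ by a constant. Hence all the eigenvalues of $D$ which occur in $(q^{-1}H)^3$ have the same square. The leading term is $q^{-3}$, so they belong to $\{-3,3\}$. In other words, $H^3$ involves only exponents $n\equiv0,1$. Therefore $H\sim(H^3)^2$ involves only $n\equiv0,1,2$, and $H^4\sim(H^3)^3$ involves only $n\equiv0,1,2,3$.

Let $\ell=7$. In both cases $r=k$, so we have to show that $(q^{-1}H)^k$ belongs to $DK=g\,\partial K$. By Theorem \ref{thmAM} we have $q^{-1}H\sim\theta_2^4$, and so
\[
g^{-1}(q^{-1}H)^k\sim\theta_2^j\,\theta_3^2,\qquad\text{with $j=4$ for $k=5$ and $j=1$ for $k=6$.}
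\]
It suffices to check that this polynomial in $x$ contains no monomial of degree congruent to $6$ modulo $7$. Put $X=x^3$ and $w=X^2+5\alpha X-5\alpha^2$. By Example \ref{exmTheta},
\[
\theta_2^j\,\theta_3^2=(X+\alpha)^jw^2+2\beta x\,(X+\alpha)^jw+\beta^2x^2(X+\alpha)^j .
\]
As $j\leq4$, the only monomials to examine are $X^2$ in the first summand and $xX^4$ in the second. The coefficient of $X^2$ in $(X+\alpha)^jw^2$ is
\[
\Big(15-50j+25\binom j2\Big)\alpha^{j+2}=-35\,\alpha^{j+2}\qquad\text{for $j=1$ and for $j=4$.}
\]
The coefficient of $X^4$ in $(X+\alpha)^jw$ is $0$ for $j=1$, and it is $(6+20-5)\alpha^2=21\alpha^2$ for $j=4$. All of these vanish in characteristic $7$.
\end{proof}

\begin{thm}\label{thmA}
Let $\ell$ be a prime and let $S$ be a surface with $c_1^2(S)\equiv0$ and $c_2(S)\equiv1$ modulo $\ell$. Then $S$ satisfies the congruence $(\ell,r)$ if and only if $(\ell,r)$ is $(5,4)$ or $(7,5)$.
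\end{thm}
\begin{proof}
The two congruences hold by Theorem \ref{thmList}. Conversely, if $S$ satisfies $(\ell,r)$, then (\ref{eqGottsche}) implies that $p(\ell n+r)\equiv0\pmod\ell$ for all $n$. By \cite{AB}, the only further possibility is $(11,6)$.

Let $\ell=11$. Since $24\cdot6\equiv1$, Corollary \ref{corPower} shows that $H_S$ and $H^6$ have the same coefficient of $q^6$ modulo $11$. This coefficient involves only $a_1,\dots,a_{12}$, which take $11$-integral values for $\phi=\exp(\ch_2)$. Corollary \ref{corGauss} then yields
\[
\frac1{6!}\int_{S^{[6]}}\ch_2(T)^6\equiv2^6\binom{-82}{6}\equiv2^6\binom66\not\equiv0\pmod{11}.
\]
Hence $11$ does not divide $d(S^{[6]})$.
\end{proof}

\begin{thm}\label{thmB}
Let $S$ be a K3 surface. Then $24$ divides $n\cdot d(S^{[n]})$ for every $n$, and the congruences satisfied by $S$ are exactly $(2,1)$, $(3,1)$, $(3,2)$, $(5,3)$ and $(5,4)$.
\end{thm}
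\begin{proof}
The divisibility and the five congruences follow from Proposition \ref{prop24} and Theorem \ref{thmList}. To exclude the other pairs it is enough to look at Euler characteristics. By (\ref{eqGottsche}), these are the coefficients of
\begin{equation}\label{eqDelta}
\Delta^{-1}=q^{-1}+24+324q+3200q^2+25650q^3+\cdots,
\end{equation}
where $\Delta$ is the modular discriminant and $S^{[n]}$ contributes to $q^{n-1}$. The first three terms settle the primes $\ell\leq5$.

For $\ell\geq7$ we follow the method of \cite{KO}, which rests on the following facts from \cite{SD}. The algebra of modular forms of level one modulo $\ell$ is graded by the weight in $\ZZ/(\ell-1)$, and $D$ acts on it with degree $2$. The filtration $\nu(F)$ of a nonzero homogeneous form, that is its least possible weight, satisfies $\nu(DF)\leq \nu(F)+\ell+1$, with equality if $\ell\nmid \nu(F)$. Finally, $\nu(F)$ is at least twelve times the order of $F$ at $q=0$.

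Suppose that the coefficients of $\Delta^{-1}$ vanish modulo $\ell$ for all exponents in a class $e\in\FF_\ell$. By (\ref{eqDelta}) we have $e\neq0$. The form $F=\Delta^{\ell-1}$ differs from $\Delta^{-1}$ by an $\ell$-th power, so
\[
0=\big((D-e)^{\ell-1}-1\big)F=\sum_{i=1}^{\ell-1}e^{-i}D^iF .
\]
The component of weight $2$ of this relation gives
\begin{equation}\label{eqCycle}
D^{m+1}F=-e^mDF .
\end{equation}
Hence the coefficients of $\Delta^{-1}$ vanish for all exponents with the same quadratic character as $e$. For $\ell\leq23$ this contradicts (\ref{eqDelta}): as a residue we use $1$, and as a non-residue we use $-1$ for $\ell=7,11,19,23$, then $2$ for $\ell=13$ and $3$ for $\ell=17$.

Let $\ell\geq29$. Every $D^iF$ has order $\ell-1$ at $q=0$, so $\nu(D^iF)\geq12(\ell-1)$, with equality for $i=0$. It follows that $\nu(D^iF)=12(\ell-1)+i(\ell+1)$ for $i\leq12$, and that
\[
\nu(D^{13}F)=12(\ell-1)+13(\ell+1)-s(\ell-1)\qquad\text{with }0\leq s\leq13 .
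\]
This number is congruent to $1+s$ modulo $\ell$. Thus each of the next $m-12\geq2$ applications of $D$ raises the filtration by $\ell+1$. We obtain $\nu(D^{m+1}F)\geq12(\ell-1)+2(\ell+1)>\nu(DF)$, which contradicts (\ref{eqCycle}).
\end{proof}

\end{document}
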